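# Kurepa and Jech–Kunen spectra at every regular cardinal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Poór and Shelah characterized the sets that can be forced to be the set of numbers of branches of Kurepa trees on $\omega_1$. Over a model of GCH, we solve the corresponding problem for every regular uncountable $\kappa$. We prescribe at the same time the numbers of branches of all trees of size and height $\kappa$. This joint characterization is new even for $\omega_1$, where we prove it under the hypotheses of Poór and Shelah. We also prescribe both spectra at all successors of regular cardinals simultaneously.

## 1. Introduction

Let $\kappa$ be regular and uncountable. A *tree* is a nonempty set $T\subseteq{}^{<\kappa}\kappa$, closed under initial segments, with $|T|\le\kappa$. We write $[T]\subseteq{}^\kappa\kappa$ for its set of cofinal branches. The tree is *slim* if $|T\cap{}^\alpha\kappa|\le|\alpha|+\aleph_0$ for all $\alpha<\kappa$. Put
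$$\mathrm{Sp}_\kappa=\{\rho>\kappa:\rho=|[T]|\text{ for some slim tree }T\},$$
$$\mathrm{WSp}_\kappa=\{\rho>\kappa:\rho=|[T]|\text{ for some tree }T\}.$$

If $\kappa=\mu^+$, a tree with levels of size at most $\mu$ becomes slim when placed on a stem of length $\mu$. So $\mathrm{Sp}_\kappa$ is the spectrum of $\kappa$-Kurepa trees in the usual sense, and $\mathrm{WSp}_\kappa$ is that of weak Kurepa trees. The set $\mathrm{WSp}_{\omega_1}\setminus\{2^{\omega_1}\}$ is the spectrum of Jech–Kunen trees.

**Convention.** Throughout, $K$ and $W$ are sets of cardinals $\ge\Omega$, and either

- $\Omega>\kappa$ is inaccessible, or
- $\Omega=\kappa^+=2^\kappa$ and $\Omega\in K$.

A forcing extension *realizes* $(K,W)$ if it preserves the regularity of all regular cardinals outside $(\kappa,\Omega)$ and satisfies $\Omega=\kappa^+$, $\mathrm{Sp}_\kappa=K$ and $\mathrm{WSp}_\kappa=W$.

### Previous results

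Silver [Si] showed that there may be no Kurepa trees. Jin and Shelah obtained Kurepa trees without Jech–Kunen trees [JS1], and Jech–Kunen trees without Kurepa trees [JS2]. The best general result, improving Poór [Po], is the following.

**Theorem (Poór–Shelah [PS]).** *Let $\kappa=\omega_1$ and assume CH. Suppose that $K$ is closed under suprema of nonempty subsets of size $<\Omega$, and that $\lambda=\lambda^{<\Omega}\ge\Omega$ bounds $K$. Then a forcing extension satisfies $\Omega=\omega_2$, $\mathrm{Sp}_{\omega_1}=K$ and $2^{\omega_1}=\lambda$.*

They also show that an inaccessible is needed to omit $\omega_2$. Hayut and Müller [HM] studied branch spectra at weakly compact cardinals. Marangelis [Ma, §1] records as open whether the results of [Po, PS] generalize to $\kappa>\omega_1$.

### New results

Let $\tau=\operatorname{cf}\mu$ if $\kappa=\mu^+$, and let $\tau=\omega$ if $\kappa$ is inaccessible. Consider these conditions.

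- **(S1)** $K\subseteq W$, the set $W$ has a largest element $\lambda$, and $\lambda^{<\Omega}=\lambda$.
- **(S2)** $K$ and $W$ are closed under suprema of nonempty subsets of size $<\Omega$.
- **(S3)** If $\rho\in W$ and $\operatorname{cf}\rho<\kappa$, then $\rho^+\in W$.
- **(S4)** If $\rho\in K$ and $\operatorname{cf}\rho<\tau$, then $\rho^+\in K$.

**Theorem A.** *Assume GCH, and let $\kappa$ be any regular uncountable cardinal. Then (S1)–(S4) hold if and only if $(K,W)$ is realized in a forcing extension satisfying*
$$(*)\qquad\rho^{\operatorname{cf}\rho}=\rho^+\quad\text{for every infinite cardinal }\rho\text{ with }\operatorname{cf}\rho<\kappa.$$

Taking $W$ to be a long interval of cardinals, we see that the possible $\kappa$-Kurepa spectra in such extensions are exactly the sets $K$ satisfying (S2) and (S4). This answers the question in [Ma].

**Theorem B.** *Let $\kappa=\omega_1$ and assume CH. Then $(K,W)$ is realized in a forcing extension with no new $\omega$-sequences of ordinals if and only if (S1) and (S2) hold and $W$ is closed under $\rho\mapsto\rho^{\aleph_0}$. The extension can be chosen so that adding any number of Cohen reals to it changes neither spectrum.*

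The Poór–Shelah theorem follows by letting $W$ consist of all cardinals in $[\Omega,\lambda]$. Under the same hypotheses, Theorem B also determines all possibilities for the Jech–Kunen spectrum, and it allows an arbitrarily large continuum.

A remark in the arXiv version of [PS] states, without proof, that over GCH their model has Jech–Kunen spectrum $K\setminus\{\lambda\}$, provided $\rho^+\in K$ whenever $\rho\in K$ has cofinality $<\Omega$. It suggests that this condition is also necessary at cofinality $\omega_1$. By Theorem B it is not: one can have $K=W=\{\aleph_2,\aleph_{\omega_1},\aleph_{\omega_1+2}\}$.

**Theorem C.** *Assume GCH. Let $\mathcal R$ be a set or definable class of successors of regular cardinals. Assign to each $\kappa\in\mathcal R$, definably in the class case, a pair $(K_\kappa,W_\kappa)$ satisfying (S1)–(S4) with $\Omega=\kappa^+\in K_\kappa$. Then a cofinality-preserving set or class forcing makes $\mathrm{Sp}_\kappa=K_\kappa$ and $\mathrm{WSp}_\kappa=W_\kappa$ for all $\kappa\in\mathcal R$.*

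No relation between the pairs at different cardinals is required.

The strategy comes from [PS]: add one generic tree for each desired cardinal, show that a branch of an arbitrary tree depends on few generic branches, and count its copies. Their key lemma, that finitely many generic branches suffice, fails for wide trees and in general for $\kappa>\omega_1$. Lemmas 4.2, 5.1 and 5.2 replace it.

## 2. Necessity

**Lemma 2.1.** *Assume $\kappa^{<\kappa}=\kappa$. Then $\mathrm{Sp}_\kappa\subseteq\mathrm{WSp}_\kappa$ and $\max\mathrm{WSp}_\kappa=2^\kappa$. Both spectra are closed under suprema of nonempty subsets of size $\le\kappa$. The set $\mathrm{WSp}_\kappa$ is closed under $\rho\mapsto\rho^\nu$ for $0<\nu<\kappa$. So is $\mathrm{Sp}_\kappa$, if $\kappa=\mu^+$ and $\mu^\nu=\mu$.*

*Proof.* The tree ${}^{<\kappa}2$ has $2^\kappa$ branches. Given trees $T_\xi$ for $\xi<\kappa$, take the downward closure of
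$$\{0^\xi{}^\frown\langle1\rangle^\frown t:\xi<\kappa,\ t\in T_\xi\}.$$
It has $1+\sum_\xi|[T_\xi]|$ branches, and it is slim if every $T_\xi$ is.

For powers, identify ${}^\nu\kappa$ with $\kappa$ and take the sequences all of whose $\nu$ components lie in $T$. This raises the number of branches and the size of each level to the power $\nu$. ∎

The necessity parts of Theorems A and B follow by applying the lemma in the extension. Indeed, $(*)$ implies GCH below $\kappa$. Ground-model sets of size $<\Omega$ have size $\le\kappa$ in the extension, and cardinals $\ge\Omega$ are preserved. This gives (S1) and (S2) in $V$. For (S3) and (S4), take $\nu=\operatorname{cf}\rho$ and use $(*)$. In Theorem B, CH and the values $\rho^{\aleph_0}$ for $\rho\ge\Omega$ are unchanged.

## 3. The forcing

In §§3–6 we assume (S1) and (S2). We also assume that either $\kappa$ is inaccessible, or $\kappa=\mu^+$ and GCH holds below $\kappa$. Thus $\kappa^{<\kappa}=\kappa$, and in the successor case $\mu^{<\tau}=\mu<\mu^\tau$.

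A poset is *$\kappa$-closed* if decreasing sequences of length $<\kappa$ have lower bounds. We use three standard facts.

- **(F1)** (Solovay.) A set of ordinals lying in two mutually generic extensions of a model lies in that model.
- **(F2)** (Easton.) If $\mathbb A$ is $\kappa$-cc and $\mathbb S$ is $\kappa$-closed, then $\mathbb A$ is $\kappa$-cc after forcing with $\mathbb S$. Also, $\mathbb S$ adds no ${<}\kappa$-sequences of ordinals over the extension by $\mathbb A$.
- **(F3)** If $\mathbb A^2$ is $\kappa$-cc, then $\mathbb A$ adds no branch to a ground-model tree.

For (F3), suppose $a$ forces that $\dot b$ is a new branch. By (F1) and the chain condition, $(a,a)$ forces the two copies of $\dot b$ to differ below some fixed $\beta<\kappa$. If $a'\le a$ decides $\dot b\restriction\beta$, then $(a',a')$ contradicts this.

### Conditions

A *stump of height $\alpha<\kappa$* is a nonempty downward closed set $t\subseteq{}^{\le\alpha}2$ with this property: if $s\in t$, then every extension of $s$ of length $\le\alpha$ with only finitely many new $1$'s is in $t$.

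A stump is *slim* if each level $\beta$ has size $\le|\beta|+\aleph_0$. It is *full* (a notion due to Kunen) if, for each limit $\beta\le\alpha$, at most one $s\in{}^\beta2\setminus t$ has all its proper initial segments in $t$. For $\rho\in W$, a *$\rho$-stump* is a slim stump if $\rho\in K$, and a full stump otherwise.

There are only $\kappa$ many $\rho$-stumps, since a full stump is determined by its height and its minimal omitted sequences. Every $\rho$-stump has end-extensions to $\rho$-stumps of all greater heights. In the slim case add the extensions with finitely many new $1$'s. In the full case add all extensions of top nodes.

A *typed set* is a set $Z$ of *labels*, each with a *type* $\rho_z\in W$. Let $D\subseteq W$ contain all these types. A condition in $\mathbb P(D,Z)$ is a pair
$$p=\big(\langle t^p_\rho:\rho\in D^p\rangle,\ \langle x^p_z:z\in u^p\rangle\big)$$
such that:

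- $D^p\in[D]^{<\kappa}$, and each $t^p_\rho$ is a $\rho$-stump;
- $u^p\in[Z]^{<\kappa}$, and for $z\in u^p$ we have $\rho_z\in D^p$ and $x^p_z\in t^p_{\rho_z}$.

A stronger condition enlarges the domains, end-extends the stumps and extends the nodes $x_z^p$.

A nontrivial condition is *flat of height $\alpha\ge\omega$* if its stumps have height $\alpha$, its nodes $x_z^p$ have length $\alpha$, and $|u^p|\le|\alpha|$. By end-extending and padding with zeros, every condition has flat extensions of all sufficiently large heights.

**Lemma 3.1.** *Let $\langle p_\xi:\xi<\gamma\rangle$ be a decreasing sequence of flat conditions, with $\gamma<\kappa$ a limit and with heights strictly increasing to $\delta$. Call $s\in{}^\delta2$ a $\rho$-limit if all its proper initial segments lie in $\bigcup_\xi t_\rho^{p_\xi}$.*

1. *Given sets $Y_\rho$ of $\rho$-limits, with $|Y_\rho|\le|\delta|$ for $\rho\in K$, there is a flat lower bound $p$ of height $\delta$ with $Y_\rho\subseteq t^p_\rho$ for every $\rho\in\bigcup_\xi D^{p_\xi}$.*
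2. *Suppose a $\rho$-limit $s$ is not eventually zero, and differs from $\bigcup_\xi x_z^{p_\xi}$ for all labels $z$ of type $\rho$. Then some flat lower bound $p$ of height $\delta$ has $s\notin t_\rho^p$.*

*Proof.* Since $\gamma\le\delta$, at most $|\delta|$ labels occur. Put $x^p_z=\bigcup_\xi x_z^{p_\xi}$.

For $\rho\in K$, let the new top level consist of the eventually zero $\rho$-limits, the nodes $x_z^p$ of type $\rho$, and, in (1), the members of $Y_\rho$. It has size at most $|\delta|$. For $\rho\notin K$, take all $\rho$-limits, except for $s$ in (2). ∎

If the heights in a decreasing sequence of length $<\kappa$ are eventually constant, its coordinatewise union is a condition. Hence the flat conditions form a $\kappa$-closed dense set. The forcing adds trees $T_\rho$, slim for $\rho\in K$, and pairwise distinct branches $x_z\in[T_{\rho_z}]$.

Suppose $Z$ is the disjoint union of $A$ and $B$. Then
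$$\mathbb P(D,Z)\text{ is equivalent to }\mathbb P(D,A)*\dot{\mathbb X}_B.\tag{1}$$
Here $\mathbb X_B$ consists of the functions $q\in V$ with $\operatorname{dom}q\in[B]^{<\kappa}$ and $q(z)\in T_{\rho_z}$, ordered by coordinatewise extension. The natural embedding is dense: given $(p,\dot q)$, extend $p$ to decide $\dot q$ and to have stumps taller than all its nodes.

Any extension of the restriction of $p$ to $\mathbb P(D,A)$ is compatible with $p$. So a statement about the smaller extension that is forced by $p$ is forced by this restriction. Also, $\mathbb X_B\cong\mathbb X_I\times\mathbb X_{B\setminus I}$ for all $I\subseteq B$ in $V$.

### The model

Let $J$ have exactly $\rho$ labels of each type $\rho\in W$, and put $\mathbb P=\mathbb P(W,J)$. Let $\mathbb C=\mathrm{Col}(\kappa,{<}\Omega)$ if $\Omega$ is inaccessible, and let $\mathbb C$ be trivial otherwise. Let $G$ be generic for $\mathbb P\times\mathbb C$. A condition with a collapse coordinate is called flat if its other coordinate is flat.

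This forcing adds no ${<}\kappa$-sequences of ordinals and has size $\lambda$. It is $\Omega$-cc by the $\Delta$-system lemma, because $\sigma^{<\kappa}<\Omega$ for $\sigma<\Omega$ and conditions agreeing on their common coordinates are compatible. Thus $\Omega=\kappa^+$ in $V[G]$. Counting nice names and using the branches $x_z$, we get $2^\kappa=\lambda$.

**Lemma 3.2.** *In $V[G]$, for every $\rho\in W$:*

1. *If $s\in T_\rho$ and $X\in V$ is a set of $\rho$ labels of type $\rho$, then $s\subseteq x_z$ for $\rho$ many $z\in X$.*
2. *$|[T_\rho]|=\rho$.*

*Proof.* For (1), partition $X$ in $V$ into $\rho$ pieces of size $\kappa$. By density, each piece contains such a $z$.

For (2), it suffices to show that every branch is eventually zero or is some $x_z$ of type $\rho$. Suppose a condition forces that $\dot b$ is a counterexample. Below it, build decreasing flat conditions $p_n$ of heights $\alpha_n$, with $\rho\in D^{p_0}$, and sequences $s_n$ of length in $(\alpha_n,\alpha_{n+1}]$, such that:

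- $p_{n+1}$ forces $s_n\subseteq\dot b$;
- $s_n$ has a $1$ at a position $\ge\alpha_n$;
- $s_n\not\subseteq x_z^{p_{n+1}}$ for every $z\in u^{p_n}$ of type $\rho$.

By Lemma 3.1(2), a lower bound forces $\bigcup_n s_n\notin T_\rho$. This is a contradiction. ∎

To accommodate Cohen reals and Theorem C, we allow an auxiliary forcing. **If $\kappa$ is the successor of a regular cardinal, let $\mathbb A\in V$ be any poset of size $<\Omega$ whose square is $\kappa$-cc. Otherwise let $\mathbb A$ be trivial.** Let $H$ be $\mathbb A$-generic over $V[G]$, and put $V^*=V[G][H]$.

In $V^*$ we still have $\Omega=\kappa^+$ and $2^\kappa=\lambda$, and all cardinals $\ge\Omega$ are preserved. By (F2), (F3) and Lemma 3.2,
$$K\subseteq\mathrm{Sp}_\kappa\quad\text{and}\quad W\subseteq\mathrm{WSp}_\kappa\quad\text{in }V^*.\tag{2}$$

We handle $\mathbb A$ through the next lemma; compare [Un].

**Lemma 3.3.** *Work in a model where $\mathbb A$ is $\kappa$-cc and $\mathbb S$ has a $\kappa$-closed dense subset. Suppose $|L|<\kappa$ and $(a,s)\in\mathbb A\times\mathbb S$ forces that $\dot b_r$, $r\in L$, are distinct elements of ${}^\kappa\kappa$. Then for arbitrarily large $\beta<\kappa$ there are $s'\le s$ and $\mathbb A$-names $\dot e_r$ such that $(a,s')\Vdash\dot b_r\restriction\beta=\dot e_r$ for all $r$, and $a$ forces the $\dot e_r$ to be distinct.*

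*Proof.* Force first with $\mathbb S$ below $s$. Since $\mathbb A$ remains $\kappa$-cc, $a$ forces the restrictions to $\beta$ to be distinct for all large $\beta$. A sequence of nice $\mathbb A$-names for these restrictions is coded by fewer than $\kappa$ ordinals, so it lies in the original model. Choose $s'$ deciding it. ∎

## 4. Supports of branches

Fix a tree $T\in V^*$. It is coded by a subset of $\kappa$. By the chain condition, $T\in M=V[G_0][H]$, where $G_0$ is the induced generic for a subforcing
$$\mathbb B=\mathbb P(D,A)\times\mathbb C_0.$$
Here $\emptyset\ne D\subseteq W$, $A\subseteq J$, and $\mathbb C_0$ is an initial part of $\mathbb C$, all of size $<\Omega$. By (F2), $M$ and $V^*$ have the same ${<}\kappa$-sequences of ordinals, so they agree on whether $T$ is slim.

Put $B=\{z\in J\setminus A:\rho_z\in D\}$. It has $\rho$ labels of each type $\rho\in D$. For $I\subseteq B$ in $V$, let $M_I=M[\langle x_i:i\in I\rangle]$, and let $N=M_B$. By (1) and (F1),
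$${}^\kappa\kappa\cap M_I\cap M_{I'}\subseteq M_{I\cap I'}.\tag{3}$$

If $|I|<\Omega$, then $M_I$ is an extension of $V$ by a forcing of size $<\Omega$. Counting names gives, in $V^*$,
$$|[T]\cap M_I|\le\Omega,\quad\text{and}\quad|[T]\cap M_I|\le\kappa\text{ if }\Omega\text{ is inaccessible in }V.\tag{4}$$

A *support* of $b\in[T]$ is a set $I\subseteq B$ with $I\in V$, $|I|<\kappa$ and $b\in M_I$. By (3), the intersection of two supports of $b$ is a support of $b$.

Call $T$ *rich* if in $V^*$ there is a strictly order-preserving map $e:({}^{<\kappa}2)^V\to T$ such that $e(r^\frown0)$ and $e(r^\frown1)$ are always incomparable.

**Lemma 4.1.** *If $T$ is rich, then $|[T]|=\lambda$ and $T$ is not slim. If $T$ is not rich, then no $\mathbb S\in V$ having a $\kappa$-closed dense subset in $V$ adds a branch to $T$ over $N$.*

*Proof.* This is Silver's argument. Suppose $e$ witnesses richness. The elements of $({}^\kappa2)^{V[G]}$ give distinct branches, so $|[T]|=\lambda$.

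If $\kappa=\mu^+$, choose $\delta\in[\mu,\kappa)$ bounding the lengths of $e(r)$ for $r\in({}^{<\mu}2)^V$. If $\kappa$ is inaccessible, choose an infinite cardinal $\mu<\kappa$ for which $\delta=\mu$ is such a bound. The nodes $e(r^\frown0^\delta)\restriction\delta$, for $r\in({}^\mu2)^V$, are distinct. So level $\delta$ has more than $|\delta|$ nodes.

Now suppose $\mathbb S$ can add a branch over $N$. Work in $U=V[G_0][\langle x_z:z\in B\rangle]$, so that $N=U[H]$. In $U$, the poset $\mathbb A$ is $\kappa$-cc and we may take $\mathbb S$ to be $\kappa$-closed. Fix $(a,s_\emptyset)$, with $a\in H$, forcing that $\dot b$ is a branch of $\dot T$ outside $U[\dot H]$.

For $r\in{}^{<\kappa}2$ we build conditions $s_r$, decreasing along branches, and $\mathbb A$-names $\dot e_r$ with $(a,s_r)\Vdash\dot e_r\subseteq\dot b$. Start with the empty sequence, and at limits take lower bounds and unions. By (F1), $(a,s_r,s_r)$ forces in $\mathbb A\times\mathbb S^2$ that the two copies of $\dot b$ differ. So Lemma 3.3 gives $s_{r^\frown0},s_{r^\frown1}$ and names for incomparable proper extensions of $\dot e_r$. The map $r\mapsto\dot e_r^H$ shows that $T$ is rich. ∎

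**Lemma 4.2.** *If $T$ is not rich, every branch of $T$ in $V^*$ has a support.*

*Proof.* The model $V^*$ is an extension of $N$ by the rest of $\mathbb C$ and the part of $\mathbb P$ with types outside $D$. By Lemma 4.1, every branch $b$ lies in $N$. By the chain condition, $b\in M_I$ for some $I\in V$ with $|I|<\Omega$.

Suppose $b$ has no support. Let $y^0=\langle x_i:i\in I\rangle$. Take an $\mathbb X_I$-name $\dot b\in M$ for $b$, and a condition $q$ in the generic forcing that $\dot b$ is a branch with no support contained in $I$.

In $V$, choose $\kappa$ type-preserving injections $I\to B\setminus I$ with disjoint ranges. By density, one of them, $\pi$, satisfies $q(i)\subseteq x_{\pi(i)}$ for all $i\in\operatorname{dom}q$. Put $y^1=\langle x_{\pi(i)}:i\in I\rangle$. Then $(y^0,y^1)\in N$ is $\mathbb X_I^2$-generic over $M$ below $(q,q)$.

Let $c:I\to2$ be generic over $N$ for the poset of partial functions $I\to2$ in $V$ of size $<\kappa$. Define $y^c(i)=y^{c(i)}(i)$. The pair $(y^0,y^1)$ is generic over $M[c]$. In $M[c]$, exchanging the two coordinates wherever $c(i)=1$ is an automorphism of $\mathbb X_I^2$ fixing $(q,q)$. Hence $(y^c,y^{1-c})$ is also $\mathbb X_I^2$-generic over $M$ below $(q,q)$.

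In particular, $\dot b[y^c]$ is a branch of $T$. By Lemma 4.1 it lies in $N$, so some condition $c_0\subseteq c$ decides its value. Let $E=\operatorname{dom}c_0$, and obtain $c'$ from $c$ by changing every value outside $E$. Then $c'$ is also generic over $N$ and extends $c_0$. Therefore
$$\dot b[y^c]=\dot b[y^{c'}].$$

The sequences $y^c$ and $y^{c'}$ agree on $E$, and their remaining parts are mutually generic over $M[y^c\restriction E]$. By (F1), $\dot b[y^c]\in M[y^c\restriction E]$. This contradicts the choice of $q$. ∎

## 5. Supports in slim trees

**Lemma 5.1.** *Let $T$ be slim and let $I$ be a support of $b\in[T]$. Let $h:I\to\tau+1$ be in $V$, with $h(i)<\tau$ whenever $\rho_i\in K$. Then for some $\eta<\tau$ the set $I_\eta=\{i\in I:h(i)\le\eta\}$ is a support of $b$.*

*Proof.* For a typed set $Z$ with types in $D$, taken disjoint from $A$, let $\mathbb B_Z=\mathbb P(D,A\cup Z)\times\mathbb C_0$. Write its conditions as $(p,y)$, where $p\in\mathbb B$ and $y$ lists the nodes labelled by members of $Z$.

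Suppose the lemma fails, and work in $V$. Fix an $\mathbb A\times\mathbb B$-name $\dot T$ and a condition $(a,p_0,y_0)\in\mathbb A\times\mathbb B_I$ forcing
$$\dot T\text{ is slim},\qquad\dot b\in[\dot T],\qquad\dot b\notin M_{I_\eta}\text{ for all }\eta<\tau.$$
We may assume that $(p_0,y_0)$ is flat of height $\delta_0$, that $\operatorname{dom}y_0=I$, and that $\delta_0\ge\mu$ if $\kappa=\mu^+$.

We shall repeatedly duplicate the labels, stopping the duplication of $i$ at stage $h(i)$. We construct an increasing continuous sequence $\langle\delta_\xi:\xi\le\tau\rangle$ below $\kappa$, and put
$$L_\xi=\prod_{\eta<\xi}\delta_\eta,\qquad\pi_r(i)=(i,r\restriction h(i)),\qquad Z_\xi=\bigcup_{r\in L_\xi}\pi_r[I].$$
The label $(i,s)$ has type $\rho_i$, and we identify $Z_0$ with $I$.

We also construct decreasing flat conditions $p_\xi\in\mathbb B$ of height $\delta_\xi$, and functions $y_\xi$ assigning to each label in $Z_\xi$ a top node of the appropriate stump of $p_\xi$. For $r\in L_\xi$, put
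$$P_r=(p_\xi,y_\xi\circ\pi_r)\in\mathbb B_I.$$
We require that $P_r\le P_{r\restriction\eta}$ for $\eta<\xi$. For $\xi<\tau$ we have $|L_\xi|\le|\delta_\xi|$, either because $\mu^{<\tau}=\mu$ or because the product is finite. So $(p_\xi,y_\xi)$ is a flat condition of $\mathbb B_{Z_\xi}$ for $\xi<\tau$.

*Successor step.* Define $y'$ on $Z_{\xi+1}$ by $y'(i,s)=y_\xi(i,s\restriction\xi)$. For $r\in L_{\xi+1}$, let $\dot b_r$ be the $\mathbb A\times\mathbb B_{Z_{\xi+1}}$-name obtained by transferring $\dot b$ along $\pi_r$. Note that $(p_\xi,y'\circ\pi_r)=P_{r\restriction\xi}$.

If $r,r'$ first differ at $\eta$, then $\pi_r[I]\cap\pi_{r'}[I]=\pi_r[I_\eta]$. By (1), (F1) and the choice of the initial condition, $(a,p_\xi,y')$ therefore forces the $\dot b_r$ to be pairwise distinct.

Apply Lemma 3.3. It gives $\beta_\xi\ge\delta_\xi$, an extension $(p_{\xi+1},y_{\xi+1})\le(p_\xi,y')$, and $\mathbb A$-names $\dot e_r$ for $\dot b_r\restriction\beta_\xi$ that are forced by $a$ to be distinct. Take the extension flat of height $\delta_{\xi+1}>\beta_\xi$. If $\kappa$ is inaccessible, also arrange $|\delta_{\xi+1}|>|\delta_\xi|$. Restricting to the coordinates used by $\dot b_r$, we get
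$$(a,P_r)\Vdash\dot b\restriction\beta_\xi=\dot e_r\qquad(r\in L_{\xi+1}).\tag{5}$$

*Limit step $\xi\le\tau$.* Put
$$y_\xi(i,s)=\bigcup_{\eta<\xi}y_\eta(i,s\restriction\eta).$$
At most $|\delta_\xi|$ labels of $Z_\xi$ have type in $K$. This holds even for $\xi=\tau$, since such a label $(i,s)$ has $h(i)<\tau$ and $s\in L_{h(i)}$. Lemma 3.1(1) and the closure of $\mathbb C_0$ give a flat lower bound $p_\xi$ of height $\delta_\xi$ whose stumps contain all the required nodes. Here it matters that the lemma imposes no bound for full stumps.

*Conclusion.* Let $\delta=\delta_\tau$. For $r\in L_\tau$, let $\dot e_r$ be an $\mathbb A$-name for $\bigcup_{\xi<\tau}\dot e_{r\restriction(\xi+1)}$. By (5), $(a,P_r)$ forces that $\dot e_r$ lies on level $\delta$ of $\dot T$. This statement concerns only the extension by $\mathbb A\times\mathbb B$, so $(a,p_\tau)$ forces it. Thus $(a,p_\tau)$ forces that level $\delta$ has at least $|L_\tau|$ nodes.

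If $\kappa=\mu^+$, then $|L_\tau|=\mu^\tau=\kappa$. If $\kappa$ is inaccessible, then $|L_\tau|>|\delta|$ by König's theorem, and no cardinals below $\kappa$ are collapsed. Both cases contradict slimness. ∎

For successors of singular cardinals and for inaccessibles, we use an extra hypothesis. It is vacuous when $\kappa$ is the successor of a regular cardinal.

**(NR)** For every regular $\sigma\in(\tau,\kappa)$, there is a nonreflecting stationary subset of $\{\beta<\sigma:\operatorname{cf}\beta=\tau\}$.

**Lemma 5.2.** *Let $T$ be slim and let $I$ be a support of $b\in[T]$.*

1. *The set $\{i\in I:\rho_i\in K\}$ is a support of $b$.*
2. *Assume (NR) in $V$. If $\sigma\in[\tau,\kappa)$ is regular in $V$ and $f:I\to\sigma$ is in $V$, then $f$ is bounded on some support $I'\subseteq I$ of $b$.*

*Proof.* For (1), apply Lemma 5.1 with $h(i)=0$ if $\rho_i\in K$, and $h(i)=\tau$ otherwise. That lemma also gives (2) for $\sigma=\tau$.

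Suppose $\sigma>\tau$. Then $\mathbb A$ is trivial. The argument is modelled on the Prikry–Silver theorem that indecomposable ultrafilters imply stationary reflection [Pr]. In $V$, fix $S\subseteq\sigma$ as in (NR), and increasing cofinal maps $\ell_\beta:\tau\to\beta$ for $\beta\in S$.

For each $\alpha<\sigma$, choose $g_\alpha:S\cap\alpha\to\tau$ so that the tails
$$\{\ell_\beta(\xi):\xi\ge g_\alpha(\beta)\}\qquad(\beta\in S\cap\alpha)$$
are pairwise disjoint. This is a standard consequence of nonreflection. One shows by induction on $\alpha$ that, for all $\gamma<\alpha$, the ladders indexed by $S\cap(\gamma,\alpha]$ have disjoint tails above $\gamma$. At a limit $\alpha$, cut into intervals along a club disjoint from $S$. If $\alpha\in S$, shorten the earlier tails to miss $\ell_\alpha$.

For $\beta\in S$, let $h_\beta(i)=g_{f(i)}(\beta)$ if $f(i)>\beta$, and $h_\beta(i)=0$ otherwise. By Lemma 5.1 there is $g(\beta)<\tau$ such that
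$$I^\beta=\{i\in I:h_\beta(i)\le g(\beta)\}$$
is a support. Since $\sigma<\kappa$, the function $g$ lies in $V$. By Fodor's lemma there are $\beta<\beta'$ in $S$ with $\ell_\beta(g(\beta))=\ell_{\beta'}(g(\beta'))$.

If $i\in I^\beta\cap I^{\beta'}$ had $f(i)>\beta'$, the two tails given by $g_{f(i)}$ would meet. So $f\le\beta'$ on the support $I^\beta\cap I^{\beta'}$. ∎

## 6. Counting branches

Consider the following consequence of GCH.

**(†)** For every cardinal $\rho\ge\kappa$, we have $\rho^{<\kappa}=\rho$ if $\operatorname{cf}\rho\ge\kappa$, and $\rho^{<\kappa}=\rho^+$ otherwise.

**Proposition 6.1.** *Suppose that in $V$ either*

*(I) (S3), (S4), (NR) and (†) hold, or*

*(II) $\kappa=\omega_1$ and $W$ is closed under $\rho\mapsto\rho^{\aleph_0}$.*

*Then $\mathrm{Sp}_\kappa=K$ and $\mathrm{WSp}_\kappa=W$ in $V^*$.*

*Proof.* In this proof, cofinalities and cardinal exponentiation are computed in $V$, while $|[T]|$ is computed in $V^*$.

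By (2), it suffices to take a tree $T$ with $|[T]|>\kappa$ and show that $|[T]|\in W$, and that $|[T]|\in K$ if $T$ is slim. Lemma 4.1 handles rich trees. If $[T]\subseteq M$, then by (4) we are in the second case of the Convention and $|[T]|=\Omega\in K$. So assume that $T$ is not rich and has a branch outside $M$. By Lemma 4.2, every branch has a support.

**Step 1: copies of a branch.** Let $I$ be a support of $b$, and let $\mathcal E\in V$ be a family of subsets of $I$, none of which is a support of $b$. Take an $\mathbb X_I$-name $\dot b\in M$ for $b$. Take $q$ in the generic, with domain $I$, forcing that $\dot b\in[T]$ and that no member of $\mathcal E$ supports $\dot b$.

By Lemma 3.2(1), in $V[G]$ there are pairwise disjoint sets $B_i\subseteq B$, for $i\in I$, such that $B_i$ consists of $\rho_i$ labels $z$ of type $\rho_i$ with $q(i)\subseteq x_z$.

Every $\pi\in\prod_{i\in I}B_i$ that lies in $V[G]$ lies in $V$. Hence $\langle x_{\pi(i)}:i\in I\rangle$ is generic over $M$ below $q$. It evaluates $\dot b$ to a branch $b_\pi$ that is supported by $\pi[I]$ but by no $\pi[E]$ with $E\in\mathcal E$. By (3),
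$$\{i:\pi(i)=\pi'(i)\}\in\mathcal E\quad\Longrightarrow\quad b_\pi\ne b_{\pi'}.\tag{6}$$

**Step 2: basic bounds.** For a branch $b\notin M$, let $\rho(b)$ be the least value of $\sup_{i\in I}\rho_i$ over its supports $I$. Put
$$\rho^*=\sup\{\rho(b):b\in[T]\setminus M\}.$$
Then $\rho^*$ is the supremum of $D\cap(\rho^*+1)$, which is a set in $V$ of size $<\Omega$. So $\rho^*\in W$ by (S2). If $T$ is slim, Lemma 5.2(1) lets us replace $D$ by $D\cap K$, and so $\rho^*\in K$.

Suppose $\chi=|[T]|<\rho(b)$ for some $b$. Take a support $I$ of $b$. The set $E=\{i\in I:\rho_i\le\chi\}$ is not a support. There are $\chi^+$ members of $\prod_iB_i$, any two of which agree exactly on $E$. This contradicts (6). Hence $|[T]|\ge\rho^*$.

Every branch has a support contained in $B^*=\{z\in B:\rho_z\le\rho^*\}$, and $|B^*|=\rho^*$. By (4), each support accounts for at most $\Omega\le\rho^*$ branches. Therefore
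$$\rho^*\le|[T]|\le(\rho^*)^{<\kappa}.\tag{7}$$

**Step 3: case (I).** Let $\sigma=\operatorname{cf}\rho^*$. If $\sigma\ge\kappa$, then $|[T]|=\rho^*$ by (7) and (†). Otherwise $|[T]|\in\{\rho^*,(\rho^*)^+\}$, and both values lie in $W$ by (S3). If $T$ is slim and $\sigma<\tau$, both lie in $K$ by (S4).

There remains the case where $T$ is slim and $\tau\le\sigma<\kappa$. In $V$, choose $f:B^*\to\sigma$ with $|f^{-1}[\alpha]|<\rho^*$ for all $\alpha<\sigma$. By Lemma 5.2(2), every branch has a support in $B^*$ on which $f$ is bounded. By (†) there are at most $\rho^*$ such sets. So $|[T]|=\rho^*\in K$.

**Step 4: case (II).** If $T$ is slim, apply Lemma 5.1 to an injection $h:I\to\omega$. It shows that every branch has a finite support, so $|[T]|=\rho^*\in K$.

For general $T$, consider a branch $b$ with no finite support. Let $\sigma(b)$ be the least cardinal $\sigma$ such that some support of $b$ has only finitely many labels of type greater than $\sigma$. By minimality, $\sigma(b)$ belongs to the set $\overline D$ of suprema of nonempty subsets of $D$. This set lies in $V$, has size $<\Omega$, and is contained in $W$.

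We claim that $|[T]|\ge\sigma^{\aleph_0}$, where $\sigma=\sigma(b)$. If $\operatorname{cf}\sigma=\omega$, choose in $V$ cardinals $\sigma_n\ge\Omega$ strictly increasing to $\sigma$. Otherwise put $\sigma_n=\sigma$ for all $n$. In both cases $\prod_n\sigma_n$ has size $\sigma^{\aleph_0}$.

In $V$, enumerate a support $I=\{i_k:k<\omega\}$ of $b$, and put
$$E_n=\{i_k:k<n\}\cup\{i\in I:\rho_i<\sigma_n\}.$$
These sets increase to $I$. The types in the second part of $E_n$ are bounded below $\sigma$, so no $E_n$ is a support. Apply Step 1 with $\mathcal E=\{E_n:n<\omega\}$.

Let $h(i)$ be the least $n$ with $i\in E_n$. For $n<h(i)$ we have $\sigma_n\le\rho_i$. So in $V[G]$ we can choose injections $j_i:\prod_{n<h(i)}\sigma_n\to B_i$. For $r\in(\prod_n\sigma_n)^V$, put $\pi_r(i)=j_i(r\restriction h(i))$. If $r,r'$ first differ at $n$, then $\pi_r$ and $\pi_{r'}$ agree exactly on $E_n$. The claim follows from (6).

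Let $\chi$ be the supremum of $\rho^*$ and all the cardinals $\sigma(b)^{\aleph_0}$. These all belong to $\overline D\cup\{\sigma^{\aleph_0}:\sigma\in\overline D\}$, a ground-model subset of $W$ of size $<\Omega$. Thus $\chi\in W$, and we have shown that $|[T]|\ge\chi$.

Conversely, every branch $b$ has a support in $B^*$ that is either finite, or the union of a finite set and a countable subset of $\{z\in B:\rho_z\le\sigma(b)\}$. The latter set has size $\sigma(b)$. So at most $\chi$ supports are needed, and (4) gives $|[T]|=\chi\in W$. ∎

## 7. Proofs of the theorems

### Theorem A

Necessity was proved in §2. For sufficiency, we first arrange (NR). Use the Easton-support iteration that adds by initial segments, at each regular $\sigma\in(\tau,\kappa)$, a nonreflecting stationary set of points of cofinality $\tau$.

We recall the standard properties of this iteration under GCH (see [Cu] for these methods). The iterand at $\sigma$ is $\sigma$-strategically closed and has size $\sigma$. For each regular $\sigma$, the iteration through stage $\sigma$ has a dense subset of size $\le\sigma$, and the tail adds no $\sigma$-sequences. Consequently cofinalities and GCH are preserved, and each added set remains stationary and nonreflecting.

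The Convention and (S1)–(S4) remain true. For (S2), note that it says that $K$ and $W$ contain their limit points of cofinality $<\Omega$. Now apply Proposition 6.1(I) with $\mathbb A$ trivial. The resulting model realizes $(K,W)$. It satisfies $(*)$ because the main forcing adds no ${<}\kappa$-sequences and preserves all cardinals outside $(\kappa,\Omega)$. ∎

### Theorem B

Necessity was proved in §2. Sufficiency is Proposition 6.1(II) with $\mathbb A$ trivial.

Now add any number of Cohen reals to $V[G]$. By the $\Omega$-cc of the whole product, each tree $T$ in the final model lies in some $V[G][H]$, where $H$ adds the Cohen reals indexed by a ground-model set of size $<\Omega$. Proposition 6.1(II) applies to that model. The remaining Cohen reals preserve cardinals and add no branch to $T$, by (F3). The trees $T_\rho$ also gain no branches. So both spectra are unchanged. ∎

### Theorem C

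Let $\mathbb P_\kappa$ be the forcing of §3 for $(K_\kappa,W_\kappa)$; no collapse is involved. Let $\mathbb E$ be the Easton-support product of these forcings.

For regular $\mu$, call a poset *$\mu$-simple* if:

- its conditions are partial functions of size $<\mu$;
- there are at most $\mu$ possible values at each coordinate;
- conditions agreeing on their common domain are compatible.

Such a poset is $\mu^+$-cc whenever $\mu^{<\mu}=\mu$, by the $\Delta$-system lemma. Its square is again $\mu$-simple.

Treat each stump and each label as a separate coordinate. Then the part $\mathbb E^{\le\mu}$ indexed by cardinals $\le\mu$ is $\mu$-simple. The part $\mathbb E^{>\mu}$ has a $\mu^+$-closed dense subset, consisting of the conditions that are flat throughout their support. By Easton's argument [Je, Chapter 15], $\mathbb E$ preserves ZFC and all cofinalities.

Fix $\kappa=\mu^+\in\mathcal R$, and let $V'$ be the extension by $\mathbb E^{>\kappa}$. It has no new $\kappa$-sequences of ordinals. So $\mathbb P_\kappa$ is computed in the same way there, and all the hypotheses of Proposition 6.1(I) hold in $V'$. The final model is an extension of $V'[G]$ by $\mathbb L=\mathbb E^{\le\mu}$, where $G$ is $\mathbb P_\kappa$-generic.

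Let $T$ be a tree of height $\kappa$ in the final model. By the chain condition, $T\in V'[G][H]$, where $H$ is generic for the restriction $\mathbb A$ of $\mathbb L$ to a set $X\in V'$ of at most $\kappa$ coordinates. We may assume that $X$ contains the stump coordinate of each of its labels, so that $\mathbb A$ is a complete subforcing. It has size $\le\kappa$ and its square is $\kappa$-cc. By Proposition 6.1, the spectra at $\kappa$ in $V'[G][H]$ are $K_\kappa$ and $W_\kappa$.

The iteration $\mathbb A*(\mathbb L/\dot H)^2$ has a dense subset isomorphic to
$$\{(p,p')\in\mathbb L^2:p\restriction X=p'\restriction X\}.$$
This poset is $\mu$-simple, so it is $\kappa$-cc in $V'[G]$. Hence $(\mathbb L/H)^2$ is $\kappa$-cc in $V'[G][H]$. By (F3), the remaining forcing adds no branches to any tree of that model. Since it also preserves cardinals and $T$ was arbitrary, the final spectra are $K_\kappa$ and $W_\kappa$. ∎

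### Why the preparation in Theorem A is needed

Assume GCH below $\kappa$, and let $\kappa$ be inaccessible or the successor of a singular cardinal. Suppose that $\nu\in(\tau,\kappa)$ is measurable, with normal ultrapower embedding $j$. Then $j(\kappa)=\kappa$.

If a slim tree $T$ has $\rho>\kappa$ branches and $\operatorname{cf}\rho=\nu$, then $j(T)$ is a slim tree with at least $|j(\rho)|>\rho$ branches. Thus $K=\{\kappa^+,\kappa^{+\nu}\}$ satisfies (S2) and (S4), but it cannot be the Kurepa spectrum while $\nu$ is measurable. Every extension realizing this $K$ as in Theorem A must destroy the measurability of $\nu$.

## References

[Cu] J. Cummings, *Iterated forcing and elementary embeddings*, in: Handbook of Set Theory, Springer, 2010.

[HM] Y. Hayut and S. Müller, *Perfect subtree property for weakly compact cardinals*, arXiv:1910.05159.

[Je] T. Jech, *Set Theory*, third millennium edition, Springer, 2003.

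[JS1] R. Jin and S. Shelah, *Planting Kurepa trees and killing Jech–Kunen trees in a model by using one inaccessible cardinal*, Fund. Math. 141 (1992), 287–296.

[JS2] R. Jin and S. Shelah, *A model in which there are Jech–Kunen trees but there are no Kurepa trees*, Israel J. Math. 84 (1993); arXiv:math/9308218.

[Ma] G. Marangelis, *Shelah's conjecture fails for higher cardinalities*, arXiv:2410.19515.

[Po] M. Poór, *On the spectra of cardinalities of branches of Kurepa trees*, arXiv:1706.01409.

[PS] M. Poór and S. Shelah, *Characterizing the spectra of cardinalities of branches of Kurepa trees*, Pacific J. Math. 311 (2021), 423–453; arXiv:2003.01272.

[Pr] K. Prikry, *On descendingly complete ultrafilters*, in: Cambridge Summer School in Mathematical Logic, Lecture Notes in Math. 337, Springer, 1973.

[Si] J. Silver, *The independence of Kurepa's conjecture and two-cardinal conjectures in model theory*, in: Axiomatic Set Theory, Proc. Sympos. Pure Math. 13, Part I, AMS, 1971.

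[Un] S. Unger, *Fragility and indestructibility of the tree property*, Arch. Math. Logic 51 (2012), 635–645.
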